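\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Moments of certain cotangent sums]{Best constants and the complete asymptotic expansion for moments of certain cotangent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in the bounds of Maier and Rassias for the moments of certain cotangent sums. We also expand the moment of order $K$ into an asymptotic series $\Gamma(K+1)\sum a_nn^{-K}$ with explicit positive coefficients. The expansion holds uniformly up to $K/\log K$ terms, where its error is below $(\log K)^K$. The series diverges, and this range is asymptotically best possible.\\ \\
\textbf{Key words:} Cotangent sums; moments; asymptotic expansion; Farey dissection.\\
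\textbf{2020 Mathematics Subject Classification:} 11L03; 11M06; 41A60.
\end{abstract}

\maketitle

\section{Introduction}
For coprime integers $r$ and $b\geq1$ let
$$c_0\left(\frac rb\right)=-\sum_{m=1}^{b-1}\frac mb\cot\left(\frac{\pi mr}{b}\right).$$
H. Maier and M. Th. Rassias \cite{MR1} proved that $c_0(r/b)/b$ has a limiting distribution when $b\to\infty$ and $r/b$ runs through a fixed subinterval of $(1/2,1)$. S. Bettin \cite{Be} extended this to $(0,1)$. The even moments of the limit law are
$$H_k=\int_0^1\left(\frac{g(x)}\pi\right)^{2k}dx,\qquad\text{where}\qquad g(x)=\sum_{l\geq1}\frac{1-2\{lx\}}{l}.$$
The last series converges almost everywhere. Its exact set of convergence was found by R. de la Bret\`eche and G. Tenenbaum \cite{BT}.

The bound $H_k\leq C^k(2k)!$ was obtained in \cite{Be}. The main theorem of \cite{MR2} gives the order of magnitude: with unspecified constants $c_1,c_2>0$,
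\begin{equation}\label{old1}
c_1\Gamma(2k+1)\leq\int_0^1g(x)^{2k}dx\leq c_2\Gamma(2k+1)\qquad(k\in\mathbb N).
\end{equation}
Consequently the power series
\[
\sum_{k\geq0}\frac{H_k}{(2k)!}x^k\tag{*}
\]
has radius of convergence $\pi^2$. The strongest result known to us is also due to Maier and Rassias, for integer $K$ in \cite{MR3} and for real $K$ in \cite{MR4}:
\begin{equation}\label{old2}
\int_0^1|g(x)|^Kdx=\frac{e^\gamma}{\pi}\Gamma(K+1)\left(1+O(e^{-CK})\right)\qquad(K\to\infty),
\end{equation}
where $\gamma$ is Euler's constant and $C>0$ is unspecified.

We determine the best constants in \eqref{old1} and all lower order terms in \eqref{old2}.

\begin{theorem}\label{thm1}
For every $k\in\mathbb N$,
$$\frac{e^\gamma}{\pi}\,\Gamma(2k+1)<\int_0^1g(x)^{2k}dx\leq\frac{5\pi^2}{72}\,\Gamma(2k+1),$$
with equality on the right exactly for $k=1$.
\end{theorem}

The constants are $0.5669\ldots$ and $0.6853\ldots$. By \eqref{old2}, the left one cannot be improved either.

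To state the expansion we put
$$\kappa=\frac{e^\gamma}{2\pi}=0.283466\ldots.$$
Let $g_0=g$, and for $j\geq1$ let $g_j$ be the primitive of $g_{j-1}$ with period $1$ and mean value $0$. Writing $[t^\nu]$ for the coefficient of $t^\nu$ in a formal power series, we set, for $m,n\in\mathbb N$,
\begin{align}
b_m(\xi)&=\int_0^1[t^{m-1}]\exp\Big(m\xi t-m\sum_{j\geq0}j!\,g_j(y)t^{j+1}\Big)\,dy,\label{bm}\\
a_n&=\frac2n\sum_{qm=n}\frac{\kappa^m}{q}\,b_m\Big(\frac1q\Big)\sum_{\substack{r\bmod q\\(r,q)=1}}\exp\Big(\pi m\,c_0\Big(\frac rq\Big)\Big).\label{an}
\end{align}
So the cotangent sums reappear in the coefficients. One has $b_1=1$, $b_2=2\xi$ and $b_3=\frac92(\xi^2+5\pi^2/36)$, whence
$$a_1=2\kappa,\qquad a_2=2\kappa^2+\frac\kappa2,\qquad a_3=3\kappa^3\Big(1+\frac{5\pi^2}{36}\Big)+\frac{4\kappa}9\cosh\frac{\pi}{3\sqrt3}.$$

\begin{theorem}\label{thm2}
(i) For real $K\to\infty$, uniformly for integers $1\leq N\leq K/\log K$,
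$$\int_0^1|g(x)|^Kdx=\Gamma(K+1)\left(\sum_{n=1}^N\frac{a_n}{n^K}+\Big(1+O\Big(\frac1{\log K}\Big)\Big)\frac{a_{N+1}}{(N+1)^K}\right).$$
(ii) Every $a_n$ is positive, and
$$a_n=2\kappa^{n+1}n^{n-2}\left(2e-\frac{(-1)^n}{e}+O\Big(\frac1n\Big)\right).$$
\end{theorem}

In particular,
$$\int_0^1|g(x)|^Kdx=\Gamma(K+1)\left(\frac{e^\gamma}\pi+\Big(\frac{e^{2\gamma}}{2\pi^2}+\frac{e^\gamma}{4\pi}\Big)2^{-K}+O(3^{-K})\right),$$
so the largest admissible constant in \eqref{old2} is $C=\log2$. One might hope that the full series gives an exact formula. It does not, and the next corollary says how close it comes.

\begin{cor}\label{cor1}
(i) For all sufficiently large $K$,
$$0<\int_0^1|g(x)|^Kdx-\Gamma(K+1)\sum_{n\leq K/\log K}\frac{a_n}{n^K}<(\log K)^K.$$
(ii) The series $\sum_n\Gamma(K+1)a_nn^{-K}$ diverges for every $K>0$. For large $K$ each of its terms exceeds $(\log K)^{K-3K/\log K}$.\\
(iii) For no fixed $\varepsilon>0$ does Theorem \ref{thm2}(i) hold in the range $N\leq(1+\varepsilon)K/\log K$.
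\end{cor}

\begin{cor}\label{cor2}
The series (*) continues meromorphically to $\mathbb C$. Its poles are exactly the points $\pi^2n^2$, $n\in\mathbb N$. They are simple, with residues $-\pi^2n^2a_n$.
\end{cor}

The proofs do not use \eqref{old1} or \eqref{old2}. We continue $\int_0^1e^{sg(x)}dx$ to the whole plane by means of a Farey dissection of order about $|s|$, using on each arc an exact transformation formula for $g$ (Lemma \ref{trans}).

That formula has close antecedents. Its case $x\mapsto1/x$, and Lemma \ref{mean}, are essentially contained in the work of L. B\'aez-Duarte, M. Balazard, B. Landreau and E. Saias \cite{BBLS} and of M. Balazard and B. Martin \cite{BM}. Expansions near rational points in terms of iterated periodic primitives were used for automorphic distributions by S. D. Miller and W. Schmid \cite{MS}. We prove the versions that we need.

\section{Proof of Theorem \ref{thm1}}
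Implied constants are absolute unless stated otherwise. Pointwise statements about $g$ are meant almost everywhere.

\begin{definition}
We put $\psi(x)=1-2\{x\}$ and, for $K\geq0$,
$$M(K)=\frac1{\Gamma(K+1)}\int_0^1|g(x)|^Kdx.$$
\end{definition}

\begin{lemma}\label{basic}
The series for $g$ converges in $L^2(0,1)$, all $M(K)$ are finite, and $M(2)=5\pi^2/72$. We have $g_j(-y)=(-1)^{j+1}g_j(y)$ for $j\geq0$, and
\begin{align}
|g_j(y)|&\leq\frac{\pi^3}{18}(2\pi)^{-j}&&(j\geq1),\label{gj}\\
\left|\int_0^\infty\frac{g(y+v)}{(w+v)^\nu}\,dv\right|&\leq\frac{\pi^2}{24\,w^\nu}&&(w>0,\ \nu\geq2).\label{osc}
\end{align}
\end{lemma}
\begin{proof}
Let $d(n)$ be the number of divisors of $n$. Inserting the Fourier series of $\psi$, we obtain convergence in $L^2$ and
$$g(x)=\frac2\pi\sum_{n\geq1}\frac{d(n)}n\sin2\pi nx.$$
The Hausdorff--Young inequality gives $M(K)<\infty$. Parseval's identity and $\sum d(n)^2n^{-2}=\zeta(2)^4/\zeta(4)$ give $M(2)$. Termwise integration gives the parity of $g_j$ and \eqref{gj}, as $\frac2\pi\zeta(2)^2=\pi^3/18$.

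The integral of $\psi$ over any interval has modulus at most $1/4$. So that of $g$ has modulus at most $\zeta(2)/4$, and \eqref{osc} follows by partial integration.
\end{proof}

\begin{lemma}\label{mean}
Fix a reduced fraction $p/q$ and let $p\bar p\equiv1\pmod q$. As $h\to0^+$,
$$\frac qh\int_0^hg\Big(\frac pq+t\Big)dt=\log\frac{\kappa}{q^2h}+1+\pi c_0\Big(\frac{\bar p}q\Big)+o(1).$$
\end{lemma}
\begin{proof}
Put
$$\Psi_l(z)=\frac1z\int_0^z\psi\Big(\frac{lp}q+v\Big)dv,\qquad\Psi_l^*(z)=\Psi_l(z)-\psi\Big(\frac{lp}q\Big)\mathbf 1_{z\leq1}.$$
These functions depend only on $l\bmod q$. The quantity to be evaluated is
\begin{equation}\label{split}
q\sum_{l\leq1/h}\frac{\psi(lp/q)}l+q\sum_{l\geq1}\frac{\Psi_l^*(lh)}l.
\end{equation}
In the first term, the multiples of $q$ contribute $\log(1/qh)+\gamma+o(1)$. By the partial fraction expansion of the cotangent, the contribution of the other $l$ tends to
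$$\frac\pi2\sum_{a=1}^{q-1}\psi\Big(\frac{ap}q\Big)\cot\frac{\pi a}q=\pi c_0\Big(\frac{\bar p}q\Big).$$

Each $\Psi_l^*(z)/z$ is bounded, piecewise continuous and $O(z^{-2})$. So the second term in \eqref{split} consists of $q$ convergent Riemann sums of mesh $qh$. Since $\sum_{a\bmod q}\psi(a/q+v)=\psi(qv)$, its limit is
$$\int_0^\infty\big(\Psi_0(qz)-\mathbf 1_{z\leq1}\big)\frac{dz}z=-\log q-1+\int_1^\infty\psi(z)\frac{dz}z=1-\log(2\pi q).$$
The last step is Stirling's formula. Adding the three contributions proves the lemma.
\end{proof}

\begin{lemma}\label{trans}
Let $p,p',q,q'$ be integers with $q\geq1$, $q'\geq0$ and $p'q-pq'=1$. For $y>0$ put
$$w=y+\frac{q'}q,\qquad X(y)=\frac{py+p'}{qy+q'}=\frac pq+\frac1{q^2w}.$$
Then
\begin{equation}\label{tr}
q\,g(X(y))=\log(\kappa w)-\pi c_0\Big(\frac{q'}q\Big)+\frac{1/q-g(y)}w+\int_0^\infty\frac{g(y+v)}{(w+v)^2}\,dv.
\end{equation}
\end{lemma}
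\begin{proof}
Let $G(x)=g(x)-x$, and take derivatives in the sense of distributions. For $f\in C_c^\infty(\mathbb R)$, termwise differentiation gives
$$\langle g',f\rangle=2\sum_{l\geq1}\Big(\frac1l\sum_{k\in\mathbb Z}f\Big(\frac kl\Big)-\int f\Big).$$
The terms decrease rapidly, by Poisson summation.

Attach to $f$ the function $F$ on $\mathbb R^2$ with $F(k,l)=f(k/l)/l$ for $l>0$ and $F(k,l)=0$ otherwise. It is homogeneous of degree $-1$ and smooth away from the origin. We claim that
\begin{equation}\label{lattice}
\frac12\langle G',f\rangle=\lim_{L\to\infty}\Big(\sum_{v\in\mathbb Z^2}F(v)\chi(v/L)-\int_{\mathbb R^2}F(v)\chi(v/L)\,dv\Big)
\end{equation}
for every $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the origin. Suppose first that $\chi(k,l)=\chi_0(l)$ on the support of $F$, with an even $\chi_0\in C_c^\infty(\mathbb R)$. Then \eqref{lattice} follows from the formula for $g'$, because
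$$\sum_{l\geq1}\chi_0(l/L)-L\int_0^\infty\chi_0\longrightarrow-\frac12.$$
For two cutoffs $\chi_1,\chi_2$, the function $F(\chi_1-\chi_2)$ lies in $C_c^\infty(\mathbb R^2)$. By homogeneity and Poisson summation they give the same limit. This proves \eqref{lattice}.

Now let $f$ be supported in $X((0,\infty))$. The map $(k,l)\mapsto(pk+p'l,qk+q'l)$ preserves $\mathbb Z^2$, Lebesgue measure and the class of cutoffs. Composing $F$ with it gives the function attached to $f(X(y))/(qw)$. Hence
$$\langle G',f\rangle=\langle G',(f\circ X)/(qw)\rangle.$$
Since $X$ is decreasing, the left side equals $-\langle(G\circ X)',f\circ X\rangle$. Therefore
$$q\,(G\circ X)'=\frac{1-g'(y)}w\qquad(y>0).$$
Integrating, and using $qX=p+1/(qw)$, we obtain \eqref{tr} up to an additive constant.

To find the constant, average over $w>W$ with the probability measure $Ww^{-2}dw$ and let $W\to\infty$. The right side of \eqref{tr} gives $\log(\kappa W)+1-\pi c_0(q'/q)+o(1)$. The left side gives the same by Lemma \ref{mean} with $h=1/(q^2W)$, since $\bar p\equiv-q'\pmod q$ and $c_0$ is odd.
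\end{proof}

The case $X(y)=1/y$, together with \eqref{osc}, yields
\begin{equation}\label{inv}
\left|g\Big(\frac1w\Big)+\frac{g(w)}w-\log(\kappa w)-\frac1w\right|\leq\frac{\pi^2}{24w^2}\qquad(w>0).
\end{equation}

\begin{lemma}\label{lower}
For all real $K\geq2$ we have $M(K)>2\kappa$.
\end{lemma}
\begin{proof}
Let $l(x)=\log(\kappa/x)$ and $D(h)=\int_0^h(g-l)\,dx$. Integrate \eqref{inv} against $w^{-2}dw$ over $w>1/h$ and use \eqref{osc} with $\nu=3$. This gives $|D(h)-h^2/2|\leq\pi^2h^3/18$, so $D(h)>0$ for $0<h\leq\kappa$.

By convexity, $|g|^K\geq l^K+Kl^{K-1}(g-l)$ on $(0,\kappa)$. Partial integration gives
$$\int_0^\kappa|g|^Kdx\geq\kappa\Gamma(K+1)+K(K-1)\int_0^\kappa l(x)^{K-2}D(x)\frac{dx}x>\kappa\Gamma(K+1).$$
As $g(1-x)=-g(x)$, the interval $(1-\kappa,1)$ contributes the same amount.
\end{proof}

\begin{lemma}\label{rec}
Let $\ell(w)=\log\big(\frac27(w+\frac53)\big)$. For every integer $K\geq4$,
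$$M(K)\leq0.591+\sum_{n\geq2}\sum_{j=1}^K\frac{M(j)}{n^{j+2}}\cdot\frac{\ell(n+1)^{K-j}+0.18^{K-j}}{(K-j)!}.$$
\end{lemma}
\begin{proof}
Let $w\geq2$. The function $\log(\kappa w)+1/w-\pi^2/(24w^2)$ increases, and equals $-0.170\ldots$ at $w=2$. The function $w\exp(1/w+\pi^2/(24w^2))-w$ decreases, being a power series in $1/w$ with positive coefficients, and equals $1.654\ldots<5/3$ at $w=2$. Since $\kappa<2/7$, \eqref{inv} shows that
$$-0.18\leq g(1/w)+g(w)/w\leq\ell(w).$$
Put $g_\pm=\max(\pm g,0)$ and note that $\ell(w)>0$. By symmetry about $x=1/2$,
$$M(K)\leq\frac2{K!}\int_2^\infty\left(\Big(\ell(w)+\frac{g_-(w)}w\Big)^K+\Big(0.18+\frac{g_+(w)}w\Big)^K\right)\frac{dw}{w^2}.$$

Expand both powers. Under the substitution $t=\ell(w)$ we have
$$\frac{dw}{w^2}=\frac27\sum_{\nu\geq1}\nu\Big(\frac{10}{21}\Big)^{\nu-1}e^{-\nu t}dt.$$
So the terms free of $g_\pm$ contribute at most
$$\frac47\sum_{\nu\geq1}\Big(\frac{10}{21}\Big)^{\nu-1}\nu^{-4}+\frac{0.18^4}{24}<0.591.$$
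In the terms containing $g_\pm^j$, $j\geq1$, we use $\ell(w)\leq\ell(n+1)$ and $w\geq n$ on $[n,n+1]$, together with $\int_n^{n+1}g_\pm^j\,dw=j!\,M(j)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{basic} and \ref{lower}, it remains to show that $M(K)<M(2)$ for even $K\geq4$. Suppose that $K$ is the least exception. Then $M(j)\leq M(K)$ for even $j$ with $2\leq j\leq K$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
M(j)^2\leq\frac{j+1}jM(j-1)M(j+1).
\end{equation}
Hence $M(j)\leq1.16M(K)$ for odd $j$ with $3\leq j<K$, and $M(1)\leq\sqrt{2M(2)}\leq1.71M(K)$.

Separate the cases $K-j=0$, $K-j=1$, $K-j\geq2$ even and $K-j\geq3$ odd. For $t\geq0$ this gives
$$\sum_{j=1}^K\frac{M(j)}{n^{j+2}}\frac{t^{K-j}}{(K-j)!}\leq M(K)V_n(t),$$
where
$$V_n(t)=\frac1{n^6}+\frac{1.16\,t}{n^5}+\frac{\cosh t-1}{n^4}+\frac{1.71(\sinh t-t)}{n^3}.$$
For $t=\ell(n+1)$ and $E=e^t=\frac27(n+\frac83)$ we have
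$$t\leq E-1=\frac27\Big(n-\frac56\Big),\qquad\cosh t-1=\frac{(E-1)^2}{2E}\leq\frac17\Big(n-\frac56\Big),$$
$$\sinh t-t\leq\sinh t-2\tanh\frac t2=\frac{(E-1)^3}{2E(E+1)}\leq\frac{n^3}{7(n+3)(n+4)}.$$
The numbers $Z_\nu=\zeta(\nu)-1$ for $\nu=3,4,5,6$ are, to five decimals, $0.20206$, $0.08232$, $0.03693$ and $0.01734$. Therefore
\begin{align*}
\sum_{n\geq2}V_n(\ell(n+1))&\leq Z_6+\frac{2.32}7\Big(Z_4-\frac56Z_5\Big)+\frac17\Big(Z_3-\frac56Z_4\Big)+\frac{1.71}{35}<0.103,\\
\sum_{n\geq2}V_n(0.18)&\leq Z_6+0.209Z_5+0.0163Z_4+0.0017Z_3<0.027.
\end{align*}
Lemma \ref{rec} now gives $M(K)\leq0.591+0.13M(K)$. Thus $M(K)<0.68<M(2)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
Theorem \ref{thm1}, \eqref{cs} and $M(0)=1$ show that, for all integers $j\geq0$,
\begin{equation}\label{Mj}
M(j)\leq1.18,\qquad M(2j)>0.56.
\end{equation}
In particular,
\begin{equation}\label{exp}
\int_0^1e^{\lambda|g(y)|}dy\leq\frac{1.18}{1-\lambda}\qquad(0\leq\lambda<1).
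\end{equation}

\begin{definition}
For $|\Re s|<1$ let
$$\Phi(s)=\int_0^1e^{sg(x)}dx.$$
For $W\geq1$, $0\leq\xi\leq1$ and $|z|<1$ let
$$J(z;W,\xi)=\int_1^\infty w^{z-2}e^{zR(y)}dy,$$
where
$$w=y+W-1,\qquad R(y)=\frac{\xi-g(y)}w+\int_0^\infty\frac{g(y+v)}{(w+v)^2}\,dv.$$
We also put $\delta(z)=\min(1,|z-1|,|z-2|,\ldots)$.
\end{definition}

Both integrals converge absolutely, by \eqref{osc} and \eqref{exp}. The function $\Phi$ is even. To continue $J$ we need a bound for the Hurwitz zeta function $\zeta(\rho,a)$.

\begin{lemma}\label{hur}
Let $W\geq1$, $W\leq a\leq W+1$, $|z|<W$, and let $\nu\geq0$ be an integer. Then
$$\zeta(\nu+2-z,a)\ll W^{\Re z-1-\nu}/\delta(z).$$
\end{lemma}
\begin{proof}
Put $\rho=\nu+2-z$. If $\Re\rho\geq2$, comparison with an integral gives $|\zeta(\rho,a)|\leq2W^{1-\Re\rho}$.

Otherwise $0\leq\nu<\Re z$, so that $|\rho|\leq|z|+2\leq3a$. Hermite's formula reads
$$a^\rho\zeta(\rho,a)=\frac a{\rho-1}+\frac12+i\int_0^\infty\frac{(1+it/a)^{-\rho}-(1-it/a)^{-\rho}}{e^{2\pi t}-1}\,dt.$$
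As $|\log(1\pm it/a)|\leq t/a$, the numerator has modulus at most $2(e^{3t}-1)$, and the integral is $O(1)$. Finally $|\rho-1|\geq\delta(z)$, and $a^{1-\Re\rho}\leq eW^{1-\Re\rho}$ because $1-\Re\rho<W$.
\end{proof}

\begin{lemma}\label{Jlem}
The function $J(z;W,\xi)$ continues meromorphically to $|z|<W$. Its only possible poles are the positive integers $m<W$, where its principal part is $b_m(\xi)/(m-z)$. Moreover,
$$J(z;W,\xi)\ll\frac{W^{\Re z-1}}{(1-|z|/W)\,\delta(z)}.$$
\end{lemma}
\begin{proof}
Let $k=\lceil W\rceil\leq2W$ and $\lambda=|z|/W<1$. By \eqref{gj},
\begin{equation}\label{small}
j!\,W^{-j}\sup|g_j|\leq2\pi^{-j}\qquad(1\leq j\leq k).
\end{equation}
Integrating by parts $k$ times, we get $R(y)=P(y,1/w)+E(y)$, where
$$P(y,t)=\xi t-\sum_{j=0}^kj!\,g_j(y)t^{j+1},\qquad E(y)=(k+1)!\int_0^\infty\frac{g_k(y+v)}{(w+v)^{k+2}}\,dv.$$
By \eqref{small}, $|zE(y)|\leq(W/w)^{k+1}\leq1$.

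Write $e^{zP(y,t)}=\sum_{\nu\geq0}B_\nu(y,z)t^\nu$. Each $B_\nu$ is a polynomial in $z$ and has period $1$ in $y$. Replacing the coefficients of $zP$ by their moduli and using \eqref{small}, we find
\begin{equation}\label{maj}
\sum_{\nu\geq0}W^{-\nu}\sup_{|z|\leq\lambda W}|B_\nu(y,z)|\leq e^{2+\lambda|g(y)|}.
\end{equation}

Split $J=J_1+J_2$ according to $e^{zR}=e^{zP}+e^{zP}(e^{zE}-1)$. Since $\Re z<k$, the integrand of $J_2$ is
$$\ll W^{\Re z-2}(W/w)^3e^{\lambda|g(y)|}.$$
Apply \eqref{exp} on each interval $[n,n+1]$. It follows that $J_2$ is holomorphic in $|z|<W$ and $J_2\ll W^{\Re z-1}/(1-\lambda)$.

For $|z|<1$, periodicity gives
$$J_1=\sum_{\nu\geq0}\int_0^1B_\nu(y,z)\,\zeta(\nu+2-z,W+y)\,dy.$$
By Lemma \ref{hur}, \eqref{maj} and \eqref{exp}, this series converges locally uniformly for $|z|<W$, $z\notin\mathbb N$, and satisfies the asserted bound. At $z=m$ only the term $\nu=m-1$ can be singular. Its principal part is
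$$\frac1{m-z}\int_0^1B_{m-1}(y,m)\,dy=\frac{b_m(\xi)}{m-z},$$
since the terms with $j>k$ do not affect the coefficient in \eqref{bm}.
\end{proof}

The first part of the next lemma is known (see \cite{MR1}); we include a short proof.

\begin{lemma}\label{cot}
(i) We have $\pi c_0(1/q)=q\log(\kappa q)+1+O(1/q)$.\\
(ii) If $(r,q)=1$ and $r\not\equiv1\pmod q$, then $\pi c_0(r/q)\leq\pi c_0(1/q)-q/4$. In particular, $|c_0(r/q)|\leq c_0(1/q)$ for all $r$ prime to $q$.
\end{lemma}
\begin{proof}
(i) The function
$$f(x)=\frac\pi2(1-2x)\cot\pi x-\frac1{2x}-\frac1{2(1-x)}$$
is smooth on $[0,1]$, with $f(0)=f(1)=-3/2$. Partial integration and $\int_0^1\log\sin\pi x\,dx=-\log2$ give $\int_0^1f=-\log2\pi$. Now
$$\pi c_0\Big(\frac1q\Big)=\sum_{a=1}^{q-1}f\Big(\frac aq\Big)+\sum_{a=1}^{q-1}\frac qa.$$
By the trapezoidal rule the first sum is $-q\log2\pi+3/2+O(1/q)$. The second is $q(\log q+\gamma)-1/2+O(1/q)$.

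(ii) For $1\leq a<q$ let $x_a=a/q$ and $y_a=\{ar/q\}$. The $y_a$ are a permutation of the $x_a$, and $u(x)=-\cot\pi x-\pi x$ increases on $(0,1)$. By the rearrangement inequality, $\sum x_au(y_a)\leq\sum x_au(x_a)$. Therefore
\begin{align*}
c_0\Big(\frac1q\Big)-c_0\Big(\frac rq\Big)&\geq\pi\sum_ax_a(x_a-y_a)=\frac\pi2\sum_a(x_a-y_a)^2\\
&\geq\frac1{2\pi}\sum_a\sin^2\frac{\pi a(r-1)}q=\frac q{4\pi}.
\end{align*}
The last assertion follows because $c_0$ is odd.
\end{proof}

\begin{lemma}\label{Phi}
The function $\Phi$ continues meromorphically to $\mathbb C$, with poles at most at the nonzero integers. Its principal part at $n\in\mathbb N$ is $na_n/(2(n-s))$. If $s$ has distance at least $1/2$ from $\mathbb Z$, then
\begin{equation}\label{growth}
\Phi(s)\ll|s|^2(\kappa|s|)^{|\Re s|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q\in\mathbb N$. Consecutive Farey fractions $p/q<p'/q'$ of order $Q$ in $[0,1]$ satisfy $p'q-pq'=1$. They correspond bijectively to the coprime pairs $(q,q')$ with $q,q'\leq Q<q+q'$.

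The map $X$ of Lemma \ref{trans} sends $(1,\infty)$ onto the interval between $p/q$ and the mediant $(p+p')/(q+q')$, and $|X'|=(qw)^{-2}$. These intervals and their images under $x\mapsto1-x$ partition $[0,1]$, apart from finitely many points. Since $g(1-x)=-g(x)$, formula \eqref{tr} gives, for $|s|<1$,
\begin{equation}\label{farey}
\Phi(s)=\sum_{(q,q')}\big(I_{q,q'}(s)+I_{q,q'}(-s)\big),
\end{equation}
where
$$I_{q,q'}(s)=\frac1{q^2}\Big(\kappa e^{-\pi c_0(q'/q)}\Big)^{s/q}J\Big(\frac sq;\frac{q+q'}q,\frac1q\Big).$$
By Lemma \ref{Jlem}, the right side of \eqref{farey} is meromorphic in $|s|<Q+1$. As $Q$ is arbitrary, this continues $\Phi$ to $\mathbb C$.

Let $1\leq n\leq Q$. A pole at $s=n$ can come only from the terms $I_{q,q'}(s)$ with $n=qm$, $m\in\mathbb N$. Such a term has principal part
$$\frac{\kappa^m}q\,e^{-\pi mc_0(q'/q)}\,\frac{b_m(1/q)}{n-s}.$$
For fixed $q$, the number $-q'$ runs once through the reduced residues modulo $q$. Comparison with \eqref{an} gives the stated principal part.

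For \eqref{growth} choose $Q=\lfloor|s|\rfloor+1$. Put $W=(q+q')/q$ and
$$\Lambda=\frac1q\Big(\log(\kappa W)-\pi c_0\Big(\frac{q'}q\Big)\Big).$$
For $z=\pm s/q$ we have $1-|z|/W\geq1/(Q+1)$ and $\delta(z)\geq1/(2q)$. Hence Lemma \ref{Jlem} gives
$$I_{q,q'}(\pm s)\ll\frac Q{qW}\,e^{|\Lambda\Re s|}\leq e^{|\Lambda\Re s|}.$$
We claim that
\begin{equation}\label{Lam}
|\Lambda|\leq\log(\kappa Q)+O(1/Q).
\end{equation}
If $q=1$, then $\Lambda=\log(\kappa(Q+1))$ and this is clear. Let $q\geq2$. Since $1<W\leq2Q/q$, Lemma \ref{cot} provides an absolute constant $C_1>0$ with
$$|\Lambda|\leq\log(\kappa q)+\frac{\log(Q/q)+C_1}q\leq\log(\kappa Q)-\frac12\log\frac Qq+\frac{C_1}q.$$
If $Q/q\geq e^{C_1}$, the last two terms have a nonpositive sum. Otherwise $C_1/q\ll1/Q$. This proves \eqref{Lam}.

Thus each term of \eqref{farey} is $\ll(\kappa Q)^{|\Re s|}\leq e(\kappa|s|)^{|\Re s|}$. There are at most $Q^2\ll|s|^2$ pairs $(q,q')$, and \eqref{growth} follows.
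\end{proof}

\begin{lemma}\label{shift}
For all $N\in\mathbb N$ and all real $K\geq N+4$,
$$M(K)=\sum_{n=1}^N\frac{a_n}{n^K}+O\left(\frac{\kappa^NN^{N+3}}{(N+1/2)^K}\right).$$
\end{lemma}
\begin{proof}
For real $t$ we have the absolutely convergent representation
$$\frac{\max(t,0)^K}{\Gamma(K+1)}=\frac1{2\pi i}\int_{\Re s=1/2}e^{st}\frac{ds}{s^{K+1}}.$$
Take $t=g(x)$ and integrate over $x$. By \eqref{exp} and the oddness of $g$,
$$M(K)=\frac1{\pi i}\int_{\Re s=1/2}\Phi(s)\frac{ds}{s^{K+1}}.$$
By \eqref{growth} we may move the line of integration to $\Re s=\sigma=N+1/2$. The pole at $n$ contributes $a_nn^{-K}$. As $\sigma+3-K<0$, the new integral is
$$\ll\kappa^\sigma\int_{\Re s=\sigma}|s|^{\sigma+1-K}|ds|\leq\kappa^\sigma\sigma^{\sigma+3-K}\int_{\Re s=\sigma}\frac{|ds|}{|s|^2}=\pi\kappa^\sigma\sigma^{\sigma+2-K}.$$
Since $\sigma^{\sigma+2}\ll N^{N+3}$, the lemma follows.
\end{proof}

\begin{lemma}\label{blem}
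For $m\in\mathbb N$ and $0<\xi\leq1$ we have $0<b_m(\xi)\ll m^{m-1}$. Moreover,
$$b_m(1)=\kappa m^{m-1}\left(e-\frac{(-1)^m}e+O\Big(\frac1m\Big)\right).$$
\end{lemma}
\begin{proof}
Replacing $t$ by $t/m$ in \eqref{bm}, we get
\begin{equation}\label{ek}
b_m(\xi)=m^{m-1}\sum_{k=0}^{m-1}e_k\frac{\xi^{m-1-k}}{(m-1-k)!},
\end{equation}
where
$$e_k=\int_0^1[t^k]\;e^{-g(y)t}\exp\Big(-\sum_{j=1}^m\frac{j!}{m^j}g_j(y)t^{j+1}\Big)dy.$$
The power series under the integral is invariant under $(y,t)\mapsto(-y,-t)$. Hence $e_k=0$ for odd $k$.

For $1\leq j\leq m$ we have $j!\,m^{-j}\leq1/m$, and $\sum_{j\geq1}\sup|g_j|<1/3$ by \eqref{gj}. So the second exponential has the form $1+\sum_{\nu\geq1}u_\nu(y)t^\nu$ with
$$\sum_{\nu\geq1}\sup|u_\nu|\leq e^{1/(3m)}-1\leq\frac{0.4}m.$$
By \eqref{Mj}, for even $k$ we obtain
$$|e_k-M(k)|\leq\frac{1.18\cdot0.4}m<\frac1{2m},\qquad\text{and so}\qquad0<e_k<2.$$
With \eqref{ek}, this proves the first assertion.

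Lemma \ref{shift} with $N=2$ gives $M(k)=2\kappa+O(2^{-k})$. Hence $e_k=2\kappa+O(2^{-k}+1/m)$ for even $k$. Insert this in \eqref{ek} with $\xi=1$. The error terms contribute $O(m^{m-2})$. The sum of $1/\nu!$ over all $\nu\geq0$ with $\nu\equiv m-1\pmod2$ is $(e-(-1)^me^{-1})/2$, and its tail $\nu\geq m$ is $O(1/m)$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with (ii). By Lemma \ref{blem}, every term of \eqref{an} is positive. Let $n\geq2$. By the same lemma, the term $q=1$, $m=n$ contributes
$$2\kappa^{n+1}n^{n-2}\big(e-(-1)^ne^{-1}+O(1/n)\big)$$
to $a_n$. By Lemma \ref{cot}, the term $q=n$, $m=1$ contributes
$$\frac{2\kappa}{n^2}\,e^{\pi c_0(1/n)}\big(1+O(ne^{-n/4})\big)=2\kappa^{n+1}n^{n-2}\big(e+O(1/n)\big).$$
In the remaining terms $2\leq m\leq n/2$. By Lemmas \ref{cot} and \ref{blem}, each of them is
$$\ll(C_2m)^m(\kappa q)^n=(\kappa n)^n(C_2m)^mm^{-n}$$
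with an absolute constant $C_2\geq1$. If $m\geq4C_2$, then $(C_2m)^mm^{-n}\leq(C_2/m)^{n/2}\leq2^{-n}$. If $m<4C_2$, it is also $O(2^{-n})$. So these terms total $O(n2^{-n}(\kappa n)^n)$, and (ii) follows.

For (i) put $t_n=a_nn^{-K}$ and $h=\lceil\log K\rceil$. By (ii), $a_n\asymp\kappa^nn^{n-2}$ for all $n\geq1$. Therefore
\begin{equation}\label{ratio}
t_{n+1}/t_n\asymp n(1+1/n)^{-K}.
\end{equation}
For $n\leq K/\log K+h$ we have $(1+1/n)^{-K}\leq e^{-K/(n+1)}\ll1/K$. So in this range $t_{n+1}/t_n\leq C_3/\log K$, with $C_3$ absolute.

Let $K$ be large and $N\leq K/\log K$. Lemma \ref{shift}, with $N+h$ in place of $N$, gives
\begin{align*}
M(K)-\sum_{n=1}^Nt_n&=\sum_{n=N+1}^{N+h}t_n+O(K^5t_{N+h})\\
&=t_{N+1}\left(1+O\Big(\frac1{\log K}\Big)+O\Big(K^5\Big(\frac{C_3}{\log K}\Big)^{h-1}\Big)\right).
\end{align*}
The last error term decays faster than any power of $K$. This proves (i).
\end{proof}

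\begin{proof}[Proof of Corollary \ref{cor1}]
We keep the notation $t_n$ and put $U=K/\log K$. By Theorem \ref{thm2}(ii),
$$\log t_n=\phi(n)+O(1),\qquad\phi(u)=u\log(\kappa u)-(K+2)\log u.$$
So $t_n\to\infty$ for fixed $K$, and the series diverges.

Now let $K$ be large. The function $\phi$ is convex, with
$$\phi'(U)=-\log\log K+O(1),\qquad0<\phi'(2U)\ll\log K.$$
Stirling's formula gives
$$\log\Gamma(K+1)+\phi(U)=(K-U)\log\log K+O(U).$$
Since $\phi(\lfloor U\rfloor+1)=\phi(U)+O(\log K)$, part (i) follows from Theorem \ref{thm2}(i) with $N=\lfloor U\rfloor$.

The minimum of $\phi$ is attained in $[U,2U]$, so by convexity it is at least $\phi(U)-U|\phi'(U)|$. Hence, for all $n$,
$$\log\big(\Gamma(K+1)t_n\big)\geq(K-2U)\log\log K-O(U),$$
which completes the proof of (ii).

Finally let $N=\lfloor(1+\varepsilon)U\rfloor$. If the formula of Theorem \ref{thm2}(i) held for both $N-1$ and $N$, subtraction would give $t_{N+1}=o(t_N)$. But \eqref{ratio} shows that $t_{N+1}/t_N\gg Ne^{-K/N}\to\infty$. This proves (iii).
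\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $|x|<\pi^2$ the series (*) equals $\Phi(\sqrt x/\pi)$. As $\Phi$ is even, Lemma \ref{Phi} shows that this is a meromorphic function of $x$ in $\mathbb C$. Its only possible poles are the points $\pi^2n^2$, where the principal part is $a_n/(1-x/(\pi n)^2)$. All of them occur, since $a_n>0$.
\end{proof}

\end{document}
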